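# A finite LEX-EFT catalog of two-body portals for every spin, charge and mass dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Operator catalogs in the Light Exotics Effective Field Theory (LEX-EFT) have been built one portal at a time, through mass dimension six or seven. We remove this truncation for every coupling of one exotic particle to two Standard Model particles. For a multiplet of any spin $s$ and any Standard Model charges, we construct a finite catalog and prove that its tree amplitudes form a basis of all two-body amplitudes allowed after electroweak symmetry breaking. The number of operators at each dimension is given in closed form, and no operator has dimension above $s+2j+9$, where $j$ is the weak isospin. For $s\le\frac12$ this fixes exactly the dimension at which each coupling first appears. For higher spin it does so up to operators proportional to the divergence of the exotic field. In the scalar diboson portal we find 32 multiplets through dimension seven, of which 14 appear in the original tables, and we derive all linear relations among their field-strength couplings at each dimension.

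## 1 Introduction

Searches for two-body resonances are among the most sensitive probes of new physics at the LHC. Nothing tells us in advance which spin and gauge charges a resonance will carry. For an arbitrary choice of these, one would like to know which couplings to pairs of Standard Model (SM) particles exist, how many are independent, and how strongly each is suppressed by the cutoff $\Lambda$.

Carpenter, Murphy and Smylie proposed LEX-EFT to organize such questions [1]. Using iterated tensor products, they listed couplings of CP-even scalars to gauge boson pairs through dimension seven, without removing the redundancies due to integration by parts and equations of motion. Catalogs for the $W$-gluon, $W$-quark and lepton-gluon portals followed [2–4]. The most recent covers the gluon-gluon and gluon-quark portals through dimension six and includes higher spins [5]. Linear couplings of new fields have also been classified at fixed order for matching onto the SMEFT [6, 7].

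Several ingredients of an all-orders treatment are known. The amplitude for one massive and two massless particles is fixed by the helicities [8], and its operator dimension has been studied for general spin [7]. In the SMEFT, arbitrarily many Higgs insertions produce only finitely many three-point structures, as the geometric [9] and spurion [10] formulations show. Massive amplitudes of SM particles have been matched to SMEFT operators [11, 12]. More generally, unlimited powers of a spurion generate every interaction allowed by the unbroken subgroup [13].

Here we use these ideas to obtain a basis, graded by mass dimension, for an arbitrary exotic multiplet. It improves on the existing catalogs in three ways:

- *Range.* It covers every spin, every SM representation, every SM pair, both CP parities and all mass dimensions.
- *Completeness and independence.* Both are proved for physical amplitudes, including longitudinal bosons and mixing with SM fields. We do not expand in the ratio of the electroweak scale to the exotic mass.
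- *Closed form.* The number of operators at each dimension follows from angular momentum addition.

We work at tree level, at first order in the portal couplings, with a degenerate multiplet. Operators that act only in processes with three or more SM particles, which Refs. [1–5] also study, are outside our scope.

Section 2 states and proves the main theorem. Section 3 works out the diboson portal and compares it with earlier catalogs. Section 4 derives sum rules, and Section 5 concludes.

## 2 A harmonic method to construct all two-body operators

Let $\Phi$ be a complex multiplet of mass $M$, spin $s$ and quantum numbers $(\mathbf R,\mathbf{2j+1},Y)$, with $Q=T_3+Y$. We take $M>2m_t$, so that every two-body channel is open.

The field is symmetric in its $a$ undotted and in its $b$ dotted spinor indices. A boson has $a=b=s$ and dimension 1. A fermion has dimension $\frac32$ and two chiral parts, $(a,b)=(s\pm\frac12,s\mp\frac12)$. The free wave functions obey $p^2=M^2$ and, for fermions, the Dirac equation. For $s\ge1$ they also have vanishing divergence, where $D\cdot\Phi\equiv D^{\alpha\dot\alpha}\Phi_{\alpha\ldots\dot\alpha\ldots}$. For $s\le1$ we use the minimally coupled Klein–Gordon, Dirac or Proca Lagrangian. For higher spin only the free wave functions will be needed.

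An *operator* is a Lorentz- and gauge-invariant polynomial in the fields and their covariant derivatives that is linear in $\Phi$. Its dimension is the largest dimension of its terms. Coefficients are complex, Hermitian conjugates are understood, and we impose neither CP nor baryon or lepton number.

The *amplitudes* of an operator are its on-shell tree amplitudes from every component of $\Phi$ to every SM pair. They define a vector in the space $\mathcal V$ of all two-body amplitudes allowed by Poincaré invariance, color, electric charge and statistics. We write $\mathcal O\simeq\mathcal O'$ when two operators have the same amplitudes.

### 2.1 Portals and the catalog

We sort the SM fields by helicity $h$ into gauge representations $U_h$:

- $U_0$ consists of the four real Higgs components $\varphi_I$.
- $U_{1/2}$ consists of the left-handed Weyl fermions $\psi$ of all generations, and $U_{-1/2}$ of their conjugates.
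- $U_{\pm1}$ consist of the chiral parts $F_{L,R}$ of all field strengths.

A *portal* is an unordered pair $(h_1,h_2)$ for which $s-|h_1-h_2|$ is a non-negative integer. It carries the representation

$$
U=\begin{cases}U_{h_1}\otimes U_{h_2},&h_1\ne h_2,\\ \mathrm{Sym}^2U_{h_1},&h_1=h_2,\ s\text{ even},\\ \wedge^2U_{h_1},&h_1=h_2,\ s\text{ odd}.\end{cases}\tag{2.1}
$$

For the Higgs insertions, define $r^2=\varphi_I\varphi_I=2H^\dagger H$ and $\rho=(r^2-v^2)/2$. A homogeneous polynomial in $\varphi$ is uniquely a harmonic polynomial plus a multiple of $r^2$. The harmonics of degree $n=2J$ form the representation $\mathcal H_n=(J,J)$ of $\mathrm{SU}(2)_L\times\mathrm{SU}(2)_R$, with hypercharge acting as $T^3_R$. Thus $\mathcal H_n$ contains one multiplet of isospin $J$ for each hypercharge $y=-J,\dots,J$:

$$
\mathcal Y_{J,y}=H^{(i_1}\cdots H^{i_{J+y}}\,\tilde H^{i_{J+y+1}}\cdots\tilde H^{i_{2J})}.\tag{2.2}
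$$

Let $N[W]$ be the number of gauge singlets in $\Phi\otimes W$. Then $N[U\otimes\mathcal H_{2J}]$ is the number of multiplets $(\bar{\mathbf R},\mathbf{2t+1},y)$ in $U$ that satisfy

$$
\max(|j-t|,\,|Y+y|)\le J\le j+t,\qquad J\equiv j+t\equiv Y+y\pmod 1.\tag{2.3}
$$

**Theorem.** *For every $\Phi$ there is a catalog of operators with the following properties.*

*(i) Content. For each portal and each $n\ge0$ it has $N[U\otimes\mathcal H_n]$ operators. Their dimension is*

$$
d=3+s+|h_1+h_2|+n,\tag{2.4}
$$

*except in the three cases of Table 1, where $N[\mathcal C_n]$ of them have dimension $d+\delta$.*

*(ii) Completeness. Every operator of dimension $d$ has the same amplitudes as a combination of catalog operators of dimension at most $\max(d,4)$ and, if $s\ge1$, operators proportional to $D\cdot\Phi$.*

*(iii) Independence. The amplitudes of the catalog operators form a basis of $\mathcal V$. For $s=1$, at most two values of $M$ are excluded.*

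| $s$ | Portal | $\mathcal C_n$, with $J=n/2$ | $\delta$ |
|---|---|---|---|
| $0$ | $(0,0)$ | $(1,1)\otimes(J,J)$ with $(J+1,J+1)$ and $(J-1,J-1)$ removed | 2 |
| $\frac12$ | $(\pm\frac12,0)$ | $U_{\pm1/2}\otimes[(J+\frac12,J-\frac12)\oplus(J-\frac12,J+\frac12)]$ | 1 |
| $1$ | $(0,0)$ | $(J,J)$ for $n\ge1$, empty for $n=0$ | 2 |

**Table 1.** The exceptional portals. Representations with a negative entry are absent.

For $s\le\frac12$ and $d\ge4$, the theorem says that operators of dimension at most $d$ generate exactly as many independent amplitudes as there are catalog entries up to that dimension.

The catalog is finite because $n\le2(j+t)$. All portals have $t\le2$ and $|h_1+h_2|\le2$, and the exceptional ones have $t\le1$ and $|h_1+h_2|+\delta\le2$. Every entry therefore obeys

$$
d\le s+2j+9.\tag{2.5}
$$

The divergence operators in (ii) are also set aside in Ref. [7]. For a charged field they can imitate catalog operators of higher dimension, with coefficients containing powers of $1/M$. By (iii), they add no new amplitudes.

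*Example.* Take a gauge-singlet scalar and the portal $(1,1)$. The color singlets in $U$ are $GG$, $WW$ and $BB$ with $t=0$, $WB$ with $t=1$, and $WW$ with $t=2$. Equation (2.3) forces $J=t$, giving three operators at dimension five, one at seven and one at nine. These account for the five channels $gg$, $\gamma\gamma$, $\gamma Z$, $ZZ$ and $WW$, and they show that (2.5) is attained.

### 2.2 Reducing an arbitrary operator

We now construct the catalog and prove (i) and (ii). Total derivatives and operators proportional to an equation of motion have no on-shell amplitudes at first order [14]. Terms quadratic in $\Phi$ in the SM equations of motion can be dropped, since they lead to vertices with three exotic legs.

Call the quantities

$$
\rho,\qquad D^k\varphi\ \ (k\ge1),\qquad D^k\psi,\ D^k\psi^\dagger,\ D^kF\ \ (k\ge0)
$$

*letters*. Each vanishes in the vacuum. Derivatives of $\rho$ are always expanded using $D\rho=\varphi_ID\varphi_I$. A *word* is an invariant contraction of $\Phi$ or one of its derivatives with some letters and a homogeneous polynomial in $\varphi$. Every operator is a sum of words.

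The SM has no tree-level tadpoles, so each SM leg of the operator vertex must lead to an external SM particle. This has two consequences:

- A word with three or more letters has no amplitudes.
- A word with two letters has only contact amplitudes, so the free wave equations of $\Phi$ may be used in it.

One word is *lower* than another if it has smaller dimension, or the same dimension and more SM fields. Here $\rho$ counts as two fields. Descending sequences terminate, so by induction it suffices to reduce each word to catalog operators, divergence operators and lower words. We write $\approx$ for $\simeq$ modulo lower words.

**Step 1: symmetric letters.** Integrate by parts until $\Phi$ has no derivatives. We may then take each letter to be symmetric in its undotted and in its dotted indices, as is standard [15].

Indeed, antisymmetrizing two indices produces, after reordering derivatives, a commutator $[D,D]\propto F$ or a derivative of $D^2\varphi$, $D^{\alpha\dot\alpha}\psi_\alpha$, $D^{\alpha\dot\alpha}F_{\alpha\beta}$ or their conjugates. The equations of motion and the Bianchi identity replace these schematically by

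$$
D^2\varphi\to\rho\varphi+\psi\psi+\psi^\dagger\psi^\dagger,\qquad D\psi\to\varphi\psi^\dagger,\qquad DF\to\varphi D\varphi+\psi^\dagger\psi.\tag{2.6}
$$

Each replacement gives lower words and does not decrease the number of letters.

**Step 2: two letters, neither of them $\rho$.** Represent the indices of letter $i=1,2$ by commuting spinors $\lambda_i,\tilde\lambda_i$, and those of $\Phi$ by $\xi,\tilde\xi$. A derivative on letter $i$ multiplies it by $\lambda_i\tilde\lambda_i$, up to lower words. Define

$$
A=\langle\lambda_1\lambda_2\rangle,\quad \tilde A=[\tilde\lambda_1\tilde\lambda_2],\quad x_i=\langle\xi\lambda_i\rangle,\quad \tilde x_i=[\tilde\xi\tilde\lambda_i].
$$

The Lorentz contractions are spanned by the monomials

$$
m=A^k\tilde A^l\,x_1^{a_1}x_2^{a_2}\tilde x_1^{b_1}\tilde x_2^{b_2},\qquad a_1+a_2=a,\quad b_1+b_2=b,\quad 2h_i=k-l+a_i-b_i.\tag{2.7}
$$

The helicity conditions are equivalent to

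$$
k-l=h_1+h_2-\tfrac12(a-b),\qquad a_1-a_2-b_1+b_2=2(h_1-h_2).\tag{2.8}
$$

The second equation is solvable exactly when $(h_1,h_2)$ is a portal. At fixed $k,l$ its solutions form a *chain*, whose neighboring members are $m'x_1\tilde x_1$ and $m'x_2\tilde x_2$.

By the first equation, a boson has one chain for each $k+l=|h_1+h_2|,\ |h_1+h_2|+2,\dots$. A fermion has one for each $k+l=|h_1+h_2|-\frac12,\ |h_1+h_2|+\frac12,\dots$. With a polynomial of degree $n$, the word has dimension $\dim\Phi+2+s+k+l+n$. For the lowest chain this equals (2.4).

Call a monomial *admissible* if each Higgs letter in it carries at least one derivative. Only admissible monomials represent two-letter words. For admissible $m$ and $m'$ we have

$$
(x_1\tilde x_1+x_2\tilde x_2)\,m'\approx0,\qquad A\tilde A\,m\approx0,\qquad A\Big(\tilde x_2\frac{\partial}{\partial x_1}-\tilde x_1\frac{\partial}{\partial x_2}\Big)m\approx0.\tag{2.9}
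$$

These follow by inserting the divergence condition, the mass-shell condition and the Dirac equation, respectively, into a two-letter word and integrating by parts. The mass terms are lower, and a derivative that lands on the polynomial creates a third letter. The last relation applies to fermions with $m$ built on the part $a=b+1$. The other chiral part obeys its conjugate.

The admissible members of a chain form an interval, because the number of derivatives on each letter varies monotonically along it. If two neighbors are admissible, so is the $m'$ that links them. The first relation therefore identifies all admissible members of a chain up to sign.

If a chain has an admissible member, the next chain reduces to lower words. For bosons this is the second relation. For fermions, the first relation turns the left side of the third into $\pm a$ times one member of the next chain, and $a\ge1$. So only the lowest chain with an admissible member survives.

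When $k+l>0$, every member is admissible. When $k=l=0$, a Higgs letter occurs only in two portals. In $(0,0)$ the two letters share $s$ derivatives, so an admissible member exists if and only if $s\ge2$. In $(\pm\frac12,0)$ the Higgs letter carries up to $s-\frac12$ derivatives, so one exists if and only if $s\ge\frac32$. The failures are the three cases of Table 1, and in those cases the second chain survives.

If $h_1=h_2$, exchanging the letters gives $(-1)^{k+l}=(-1)^{2h_1}$ from $A$ and $\tilde A$, the same sign from statistics, and $(-1)^s$ from moving along the chain. Only the gauge tensors in (2.1) remain. Finally, a factor $r^2=2\rho+v^2$ in the polynomial gives a three-letter word plus a lower word, so the polynomial can be taken harmonic.

For a non-exceptional portal we now define the catalog. Choose one admissible member of the lowest chain, and contract it with each element of a basis of singlets in $\Phi\otimes U\otimes\mathcal H_n$.

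**Step 3: the remaining words for $s\ge\frac32$.** These contain one letter other than $\rho$. It must carry the Lorentz indices of $\Phi$, so it is $D^s\varphi$, $D^{s-1/2}\psi$ or the conjugate. It is therefore the symmetrized derivative of another letter $X$. Writing $f(\varphi)$ for the rest of the word,

$$
\Phi\,(DX)\,f\simeq-\Phi\,X\,Df-(D\cdot\Phi)\,X\,f.\tag{2.10}
$$

Step 2 applies to the first term. The second is a divergence operator, and it has no amplitudes if $f$ contains the letter $\rho$.

**Step 4: the exceptional portals.** For $s\le1$, the words with at most one letter other than $\rho$ have the form $\mathcal O_1[f]$ below, with $\rho$ absorbed into the polynomial $f$. The words that survived Step 2 are equivalent to $\mathcal O_2[T]$. We suppress gauge and chirality labels, write $\partial_I=\partial/\partial\varphi_I$, and set $\Phi_{\mu\nu}=D_\mu\Phi_\nu-D_\nu\Phi_\mu$.

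| $s$ | $\mathcal O_1[f]$ | $\mathcal O_2[T]$ | $\mathcal Df$ |
|---|---|---|---|
| $0$ | $\Phi f$ | $\Phi\,T_{IK}D^\mu\varphi_ID_\mu\varphi_K$ | $\partial_I\partial_Kf$ |
| $\frac12$ | $\Phi\psi f$ | $\Phi\bar\sigma^\mu\psi\,T_ID_\mu\varphi_I$ | $\partial_If$ |
| $1$ | $\Phi^\mu f_ID_\mu\varphi_I$ | $\Phi^{\mu\nu}T_{IK}D_\mu\varphi_ID_\nu\varphi_K$ | $\partial_If_K-\partial_Kf_I$ |

If $T$ and $\mathcal Df$ have degree $n$, then $\mathcal O_1[f]$ has the dimension (2.4), and that of $\mathcal O_2[T]$ is greater by $\delta$.

Apply the equation of motion of $\Phi$ in $\mathcal O_1[f]$ and integrate by parts. This equates $M^\delta\mathcal O_1[f]$ to a nonzero multiple of $\mathcal O_2[\mathcal Df]$, plus a term containing $D^2\varphi$, $\bar\sigma\cdot D\psi$ or $[D,D]\varphi$, respectively. That term is lower by Step 1, and so is $\mathcal O_1[f]$. Hence

$$
\mathcal O_2[\mathcal Df]\approx0.\tag{2.11}
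$$

Call a homogeneous $f$ *trivial* if it is divisible by $r^6$ (for $s=0$), divisible by $r^4$ (for $s=\frac12$), or a gradient plus a multiple of $r^4$ (for $s=1$). For trivial $f$, substituting $r^2=2\rho+v^2$ turns $\mathcal O_1[f]$ into three-letter words and lower words, while a gradient gives a divergence operator. Let $\mathcal E_n$ be the space of $f$ of the degree corresponding to $n$, modulo trivial ones.

**Lemma.** *For $n\ge0$, the map $f\mapsto\mathcal Df \bmod r^2$ embeds $\mathcal E_n$ in $U\otimes\mathcal H_n$. Its cokernel is the representation $\mathcal C_n$ of Table 1.*

*Proof.* Trivial $f$ map to zero. For the converse we use the fact that $r^2$ is an irreducible polynomial.

Let $s=0$ or $\frac12$, and write $f=r^{2e}g$ with $g$ not divisible by $r^2$. The $e$-th derivatives of $f$ equal $2^e e!\,\varphi_{I_1}\cdots\varphi_{I_e}g\ne0$ modulo $r^2$. If $\mathcal Df\equiv0$ modulo $r^2$, Euler's identity makes all lower derivatives vanish modulo $r^2$ as well. Hence $e\ge3$ for $s=0$ and $e\ge2$ for $s=\frac12$, so $f$ is trivial.

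For $s=1$, regard $f$ as a one-form with $df\equiv0$ modulo $r^2$. Let $\iota$ denote contraction with $\varphi_I\partial_I$. The identity $(n+2)f=\iota\,df+d\,\iota f$ gives $f=r^2\eta$ up to a gradient. The condition on $df$ becomes $\varphi_I\eta_K\equiv\varphi_K\eta_I$ modulo $r^2$. The ideal $(r^2,\varphi_1)$ is prime and contains $\varphi_2\eta_1$ but not $\varphi_2$. Thus $\eta_1\equiv g\varphi_1$ for some $g$, and then $\eta_I\equiv g\varphi_I$ for all $I$. Since

$$
r^2g\,\varphi_I\,d\varphi_I=\tfrac14d(r^4g)-\tfrac14r^4dg,
$$

$f$ is again trivial.

It remains to subtract representations. For $s=0$, $U=(1,1)\oplus(0,0)$ and $\mathcal E_n=\mathcal H_{n+2}\oplus\mathcal H_n\oplus\mathcal H_{n-2}$. For $s=\frac12$, apart from the fermion factor, $U=(\frac12,\frac12)$ and $\mathcal E_n=\mathcal H_{n+1}\oplus\mathcal H_{n-1}$. These give the first two rows of Table 1.

For $s=1$, the one-forms modulo $r^4$ are $(\frac12,\frac12)\otimes(\mathcal H_{n+1}\oplus\mathcal H_{n-1})$. By the $s=0$ argument, $r^4$ divides $dg$ only if $r^6$ divides $g$, so the gradients among them form $\mathcal H_{n+2}\oplus\mathcal H_n\oplus\mathcal H_{n-2}$. For $n\ge1$ this leaves

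$$
\mathcal E_n=(J+1,J)\oplus(J-1,J)\oplus(J,J+1)\oplus(J,J-1)\oplus(J,J).
$$

The space $[(1,0)\oplus(0,1)]\otimes(J,J)$ has the same terms and one more $(J,J)$. For $n=0$ both spaces equal $(1,0)\oplus(0,1)$. ∎

The catalog for an exceptional portal consists of the gauge singlets $\mathcal O_1[f]$ with $f$ representing $\mathcal E_n$, and $\mathcal O_2[T]$ with $T$ representing $\mathcal C_n$. For $s\le\frac12$ we choose each $f$ to be a power of $\rho$ times a harmonic. By (2.11) and the Lemma, every other word with $n\ge0$ reduces to these, and their number is as stated in (i).

Only the cases with $n<0$ are left. For $s=1$, a constant $f_I$ is a gradient. For $s\le\frac12$ the operators are $\Phi$, $\Phi\varphi$ and $\Phi\psi$. The equation of motion of $\Phi$ makes the first a total derivative. Together with (2.6), it converts the other two directly into catalog operators of dimension four, which explains the bound $\max(d,4)$. This proves (i) and (ii).

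### 2.3 Independence of the catalog

To prove (iii), we show that the catalog spans $\mathcal V$ and has exactly $\dim\mathcal V$ entries.

*Every allowed amplitude comes from two-letter words.* Work in the rest frame of $\Phi$, with the final momenta $p_1,p_2$ along $z$. An amplitude is determined by a trilinear form on the polarizations that is invariant under rotations about $z$. The polarizations embed in the spinor spaces of the fields, using field strengths for photons and gluons. The form therefore extends to a spinor tensor with $J_z=0$.

Each spinor index carries $J_z=\pm\frac12$, so this tensor is a sum of products of two-index tensors with $J_z=0$. Above threshold $p_1$ and $p_2$ are linearly independent, and those two-index tensors are spanned by

$$
p_{1\alpha\dot\alpha},\qquad p_{2\alpha\dot\alpha},\qquad \epsilon_{\alpha\beta},\qquad p_{1(\alpha}{}^{\dot\alpha}p_{2\beta)\dot\alpha}
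$$

and their conjugates. Replacing momenta by derivatives gives a local cubic vertex with the required amplitude. For identical particles it gives twice that amplitude, which already has the correct exchange symmetry. Averaging over $\mathrm{SU}(3)_c\times\mathrm U(1)_{\rm em}$ makes the vertex invariant under that group.

Now let $\Sigma=\sqrt2\,(\tilde H,H)/v$, which is the unit matrix in the vacuum. Contracting every weak index of a field with $\Sigma^\dagger$ gives weak singlets whose hypercharges are the electric charges of its components. At linear order they reduce to those components. Likewise $\rho$ gives the Higgs boson, and the traceless part of $\Sigma^\dagger D_\mu\Sigma$ gives $W_\mu^\pm$ and $Z_\mu$. Substituting these polynomials into the vertex, with covariant derivatives, gives an operator with the same amplitude. Each of its words has at least two letters.

*The catalog spans $\mathcal V$.* Apply Section 2.2 to this operator. For $s\le\frac12$ there are no divergence operators. For $s\ge\frac32$ no step decreases the number of letters, so the divergence operators that arise have no amplitudes.

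For $s=1$, the only divergence operators that arise and can have amplitudes are

$$
\Delta_k=(D\cdot\Phi)\,\rho^k\,\mathcal Y_{j,-Y},\qquad k=0,1.
$$

The divergence of the Proca equation is $M^2D\cdot\Phi=\frac12[D^\mu,D^\nu]\Phi_{\mu\nu}$. It gives $M^2\Delta_k\simeq\Phi^{\mu\nu}F_{\mu\nu}\,g_k(\varphi)$ for some polynomials $g_k$.

After one integration by parts and the use of (2.6), the right side consists of $\Phi^\nu F_{\mu\nu}D^\mu\varphi$, $\Phi_\nu\psi^\dagger\bar\sigma^\nu\psi$ and $\Phi^\nu D_\nu\varphi$, each times a polynomial. These are already the Lorentz structures of the catalog, and decomposing the polynomials does not involve $M$. Hence

$$
M^2\Delta_k\simeq\sum_{k'}\kappa_{kk'}\Delta_{k'}+\text{catalog operators},
$$

where the $2\times2$ matrix $\kappa$ is independent of $M$. Unless $M^2$ is an eigenvalue of $\kappa$, both $\Delta_k$ lie in the span of the catalog.

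*Counting.* We use the classification of Jacob and Wick [16]. Two particles with helicities $h_1,h_2$ form one multiplet of total spin $s$ if $s-|h_1-h_2|$ is a non-negative integer, and none otherwise. For equal helicities, statistics requires the internal state to have exchange symmetry $(-1)^s$.

The physical states of helicity $h$ correspond one to one with the components of $U_h$, with the Goldstone directions standing for the longitudinal $W$ and $Z$. So $\dim\mathcal V$ is the number of $\mathrm{SU}(3)_c\times\mathrm U(1)_{\rm em}$ singlets in $\Phi\otimes U$, summed over portals.

A multiplet $(\bar{\mathbf R},\mathbf{2t+1},y)$ in $U$ contributes the number of states with $T_3=-(Y+y)$ in the product of isospins $j$ and $t$. There is one such state for each $J$ that satisfies (2.3). This is the number of catalog entries, so the spanning set is a basis. The theorem is proved. ∎

## 3 Example: the full catalog of scalars in the diboson portal

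For a scalar, the bosonic portals are $(1,1)$, $(-1,-1)$ and $(0,0)$. The catalog operators of the other portals are contact terms with two fermions, which do not contribute to boson pairs. We count the Higgs boson among the final-state bosons.

*Field-strength operators.* The symmetric products $(FF')_t$ of two field strengths have $y=0$ and the following color and weak representations:

$$
\begin{gathered}GG:\ (\mathbf1,\mathbf1),\ (\mathbf8,\mathbf1),\ (\mathbf{27},\mathbf1);\qquad GW:\ (\mathbf8,\mathbf3);\qquad GB:\ (\mathbf8,\mathbf1);\\ WW:\ (\mathbf1,\mathbf1),\ (\mathbf1,\mathbf5);\qquad WB:\ (\mathbf1,\mathbf3);\qquad BB:\ (\mathbf1,\mathbf1).\end{gathered}
$$

For integer $j-Y$, the operators at all orders are

$$
\big[\Phi\otimes(F^{\mu\nu}F'_{\mu\nu})_t\big]_J\cdot\mathcal Y_{J,-Y},\qquad \max(|j-t|,|Y|)\le J\le j+t,\qquad d=5+2J,\tag{3.1}
$$

each with a partner in which $F'$ is replaced by its dual.

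*Higgs operators.* These require a color singlet. They are the operators $\mathcal O_2[T]$ with $T\in\mathcal C_n$, of dimension $5+n$, together with

$$
\Phi\cdot\mathcal Y_{j,-Y}\,\rho^k,\qquad |Y|\le j,\quad k=0,1,2,\qquad d=2j+2k+1\ge3.\tag{3.2}
$$

Table 2 lists all entries through dimension seven. It uses $\mathcal C_0=0$ and

$$
\begin{aligned}\mathcal C_1&=(\tfrac32,\tfrac12)\oplus(\tfrac12,\tfrac32)\oplus(\tfrac12,\tfrac12),\\ \mathcal C_2&=(2,1)\oplus(2,0)\oplus(1,2)\oplus(1,1)\oplus(1,0)\oplus(0,2)\oplus(0,1).\end{aligned}
$$

Each term $(j,j_R)$ gives one operator when $|Y|\le j_R$.

| Color, weak | $Y$ | Field-strength operators | Higgs operators |
|---|---|---|---|
| $(\mathbf1,\mathbf1)$ | $0^*$ | 5 (×3), 7 | 3, 5, 7 (×2) |
| | $1$ | 7 | 7 (×2) |
| | $2$ | – | 7 |
| $(\mathbf1,\mathbf2)$ | $\frac12^*$ | 6 (×4) | 4, 6 (×3) |
| | $\frac32$ | – | 6 |
| $(\mathbf1,\mathbf3)$ | $0^*$ | 5, 7 (×5) | 3, 5, 7 (×4) |
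| | $1$ | 7 (×5) | 3, 5, 7 (×3) |
| | $2$ | – | 7 |
| $(\mathbf1,\mathbf4)$ | $\frac12^*$ | 6 (×2) | 4, 6 (×2) |
| | $\frac32$ | – | 4, 6 |
| $(\mathbf1,\mathbf5)$ | $0^*$ | 5, 7 (×2) | 5, 7 (×3) |
| | $1$ | 7 (×2) | 5, 7 (×2) |
| | $2$ | – | 5, 7 |
| $(\mathbf1,\mathbf6)$ | $\frac12^*$ | 6 | 6 |
| | $\frac32,\ \frac52$ | – | 6 |
| $(\mathbf1,\mathbf7)$ | $0^*,\ 1$ | 7 | 7 |
| | $2,\ 3$ | – | 7 |
| $(\mathbf8,\mathbf1)$ | $0^*$ | 5 (×2), 7 | – |
| | $1$ | 7 | – |
| $(\mathbf8,\mathbf2)$ | $\frac12^*$ | 6 (×3) | – |
| $(\mathbf8,\mathbf3)$ | $0^*$ | 5, 7 (×3) | – |
| | $1$ | 7 (×3) | – |
| $(\mathbf8,\mathbf4)$ | $\frac12^*$ | 6 | – |
| $(\mathbf8,\mathbf5)$ | $0^*,\ 1$ | 7 | – |
| $(\mathbf{27},\mathbf1)$ | $0^*$ | 5 | – |
| $(\mathbf{27},\mathbf2)$ | $\frac12$ | 6 | – |
| $(\mathbf{27},\mathbf3)$ | $0^*,\ 1$ | 7 | – |

**Table 2.** All scalars, up to conjugation, that decay to boson pairs through dimension seven. Entries are operator dimensions, with multiplicities in parentheses. Dual partners are not shown. A star marks a multiplet found in the tables of Ref. [1].

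The comparison with earlier catalogs is as follows.

- *Additional multiplets.* There are 32 multiplets, of which 14 are in the tables of Ref. [1]. Some of the other 18 are known from other work, such as the $Y=1$ triplet [6] and the $(\mathbf{27},\mathbf2,\frac12)$ [5]. The theorem shows that the list is now exhaustive.
- *Redundant couplings.* The pair $(\pm1,0)$ is not a portal for $s=0$. The seven tabulated operators of the form $D^\mu\Phi\,D^\nu H\,H^\dagger F_{\mu\nu}$ in Ref. [1] thus give no independent two-body coupling. Related redundancies were noted in Ref. [2].
- *Spin-zero decuplets.* The $\mathbf{10}$ is absent from $\mathrm{Sym}^2\,\mathbf8$, so the two decuplets of Ref. [1] cannot decay to two gluons at any dimension. Ref. [5] observed this for the CP-even operator but retained a pseudoscalar decuplet. That case is excluded too, since $G^A_{\mu\nu}\tilde G^{B\mu\nu}$ is symmetric in the color indices.
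- *Spin-two decuplets.* For $s\ge2$ the portal $(1,-1)$ carries all of $\mathbf8\otimes\mathbf8$. A spin-two decuplet therefore couples to two gluons at dimension five, through $\Phi^{\mu\nu}_{[AB]}G^A_{\mu\sigma}\tilde G^{B\sigma}{}_\nu$. This operator is absent from the digluon list in Table 1 of Ref. [5].

## 4 Charge flow and sum rules

Ref. [1] stressed that Clebsch–Gordan coefficients control the size of exotic couplings. In the harmonic basis they also separate the contributions of different mass dimensions.

Fix one pair $(FF')_t$ in (3.1). Let $g_Q$ be the coupling of the charge-$Q$ component of $\Phi$ to the charge $-Q$ component of the pair, in standard spherical bases. By (iii), these couplings are uniquely determined by the physical amplitudes. Only the neutral component of $\mathcal Y_{J,-Y}$ has a vacuum value, and that value is nonzero. Therefore

$$
g_Q=\sum_Jc_J\,\langle j,Q-Y;\,t,-Q\,|\,J,-Y\rangle,\tag{4.1}
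$$

where $c_J$ is proportional to $v^{2J}$ times the Wilson coefficient of the operator of dimension $5+2J$.

The matrix in (4.1) is square and orthogonal. By (ii), any set of portal operators of dimension at most $d$ has $c_J=0$ for $5+2J>d$. Its couplings thus obey

$$
\sum_Q\langle j,Q-Y;\,t,-Q\,|\,J,-Y\rangle\,g_Q=0\qquad\text{for all }J>\frac{d-5}{2}.\tag{4.2}
$$

The remaining $c_J$ are free, so these are all the linear relations among the $g_Q$. They hold whichever operator basis was used to write the Lagrangian.

*Example.* Consider a color-octet scalar with $Y=0$ and integer $j\ge1$. Its first diboson operator is the $GW$ operator with $J=j-1$, at dimension $2j+3$. Equation (4.1) gives

$$
g_{+1}:g_0:g_{-1}=\sqrt{j+1}:-\sqrt{2j}:\sqrt{j+1},
$$

and the same ratios hold for the dual operator. The amplitude for decay to a gluon and a vector of mass $m$ is proportional to $M^2-m^2$, and phase space supplies one more such factor. For any CP admixture at this dimension,

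$$
\frac{\Gamma(\Phi^\pm\to gW^\pm)}{\Gamma(\Phi^0\to g\gamma)}=\frac{j+1}{2j\sin^2\theta_W}\Big(1-\frac{m_W^2}{M^2}\Big)^3.\tag{4.3}
$$

This ratio measures the isospin without observing any multiply charged state. It is first corrected at dimension $2j+5$, where one relation survives:

$$
\sqrt j\,(g_{+1}+g_{-1})+\sqrt{2(j+1)}\,g_0=0.\tag{4.4}
$$

From dimension $2j+7$ on, the three couplings are independent.

## 5 Conclusions

We have constructed the two-body sector of the LEX-EFT catalog for all spins, charges and mass dimensions. Each entry is labeled by a pair of SM helicities, a gauge contraction and a harmonic of the Higgs field. Its dimension is given by (2.4), with the three exceptions of Table 1. The entries form a basis of the physical amplitudes, so operators beyond dimension $s+2j+9$ cannot produce a new two-body coupling. For scalars, the result completes and corrects the original diboson catalog and yields the sum rules (4.2).

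Two extensions remain open. Loops and mass splittings cannot enlarge $\mathcal V$, but they can correct relations such as (4.3), and the size of those corrections should be computed. Three-body portals require words with three letters. Their amplitudes depend on kinematic invariants, so the natural goal there is a finite set of generators over those invariants.
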